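\documentclass[11pt]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Dens}{Dens}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\renewcommand{\le}{\leqslant}
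\renewcommand{\ge}{\geqslant}

\title[Reductions of points: explicit denominators]{Reductions of points on arbitrary algebraic groups: explicit denominators and their sharpness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\alpha$ be any point on any algebraic group of dimension $g$ over a number field, and let $\ell$ be a prime number. We write the density of the primes at which $\alpha$ has order prime to $\ell$ as a finite sum of $\ell$-adic integrals, with no hypothesis on Kummer extensions. The density is rational, and up to powers of $\ell$ its denominator divides $\prod_{i\le 2g}(\ell^i-1)\prod_{e\le N}(\ell^{2e}-1)$, where $N=(g+1)(2g+1)$. Every polynomial in $\ell$ with this property is divisible by $\ell^{2e}-1$ for all $e\le N-O(g^{3/2})$. A variant of the bound, in terms of the dimension of the relevant Galois group, has asymptotically optimal degree. For elliptic curves we find the exact least common denominator.
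\end{abstract}

\maketitle

\section{Introduction}

\subsection{The density of reductions of order prime to $\ell$}
Consider an algebraic group $A$ over a number field $K$ and a point $\alpha\in A(K)$. For almost all primes $\p$ of $K$, the reduction of $\alpha$ is an element of a finite group. Given a square-free integer $m$, we study the natural density
\[
\Dens_m(\alpha):=\Dens\{\,\p:\ \ord(\alpha\bmod\p)\text{ is coprime to }m\,\}.
\]
The essential case is that of a prime number $m=\ell$.

\subsection{Earlier work}
The question goes back to Hasse \cite{Hasse} for $\Gm/\Q$. Pink \cite{Pink} and Jones and Rouse \cite{JR} related it to the Galois action on the $\ell$-power division points of $\alpha$. When the Kummer extensions are as large as possible, \cite[Theorem 3.8]{JR} identifies the density with the mean of $|\det(1-\sigma)|_\ell$ over the image of the $\ell$-adic representation.

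Our starting point is the paper \cite{LP} of Lombardo and Perucca. Assuming that the torsion and Kummer extensions eventually grow maximally, they give an integral formula for $\Dens_\ell(\alpha)$ and prove that it is rational \cite[Theorems 1 and 2]{LP}. For products of an abelian variety and a torus one can reduce to this situation. For these groups they show that some non-zero polynomial in $\ell$, depending only on $\dim A$, clears the denominator up to powers of $\ell$ \cite[Theorem 3]{LP}. The proof rests on a model-theoretic result of Macintyre, and it gives neither the polynomial nor a bound on its degree. Bruin and Perucca \cite{BP} extended these results to composite $m$, under the same hypotheses.

For non-split semiabelian varieties the growth hypothesis is a real restriction. The deficient points of Jacquinot and Ribet \cite{JaRi} violate it although they can generate a Zariski-dense subgroup, and recent work of Nguyen-Dang \cite{ND} shows that the density can vanish for their torsion translates.

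\subsection{A formula without hypotheses}
Let $A$ be connected and commutative. We write $\ell^{-\infty}\alpha$ for the set of compatible sequences of $\ell$-power division points of $\alpha$, and $\Gamma$ for the Galois group over $K$ of the field which they generate. The set $\ell^{-\infty}\alpha$ is a torsor under the Tate module $T_\ell A$, and $\Gamma$ is a compact $\ell$-adic Lie group of affine transformations of it. For $\beta\in\ell^{-\infty}\alpha$, let $\Gamma_\beta$ be the stabilizer and let $W_\beta\subseteq V_\ell A:=T_\ell A\otimes\Q_\ell$ be the tangent space at $\beta$ to the orbit $\Gamma\beta$.

\begin{thm}\label{thm:formula}
For every connected commutative algebraic group $A/K$, every $\alpha\in A(K)$ and every prime number $\ell$, the density exists and
\[
\Dens_\ell(\alpha)=\sum_{\beta\in\Gamma\backslash\ell^{-\infty}\alpha}\ \int_{\Gamma_\beta}\big|\det(1-\sigma\mid W_\beta)\big|_\ell\,d\mu_{\Gamma_\beta}(\sigma).
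\]
Only finitely many terms of the sum are non-zero.
\end{thm}

With maximal Kummer extensions there is a single orbit, and this is the formula of Jones and Rouse.

\subsection{An explicit bound for the denominator}
Put
\[
N(g):=(g+1)(2g+1),\qquad Q_n(t):=\prod_{e=1}^n(t^{2e}-1),\qquad p_g(t):=Q_{N(g)}(t)\prod_{i=1}^{2g}(t^i-1).
\]

\begin{thm}\label{thm:bound}
Let $A$ be an algebraic group over a number field $K$, and let $\alpha\in A(K)$.
\begin{enumerate}
\item[(i)] If $\dim A\le g$, then for every square-free $m$ the density $\Dens_m(\alpha)$ exists and
\[
\Dens_m(\alpha)\cdot\prod_{\ell\mid m}p_g(\ell)\in\Z[1/m].
\]
\item[(ii)] If $A$ is connected and commutative and $\dim\Gamma\le n$, then
\[
\Dens_\ell(\alpha)\cdot[K(A[\ell]):K]\cdot Q_n(\ell)\in\Z[1/\ell].
\]
\end{enumerate}
\end{thm}

\subsection{Sharpness of the bound}
Let $D_g(\ell)$ be the least positive integer $D$ such that $D\cdot\Dens_\ell(\alpha)\in\Z[1/\ell]$ for all $(K,A,\alpha)$ with $\dim A\le g$. Define $D'_n(\ell)$ in the same way, for connected commutative $A$ with $A[\ell]\subseteq A(K)$ and $\dim\Gamma\le n$. Thus $D_g(\ell)\mid p_g(\ell)$ and $D'_n(\ell)\mid Q_n(\ell)$.

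\begin{thm}\label{thm:sharp}
The following hold for every prime number $\ell$. The constant $C$ and the implied constant are absolute.
\begin{enumerate}
\item[(i)] Let $p\neq\ell$ be a prime and let $e$ be the order of $\ell^2$ modulo $p$. Then
\[
p\mid D_g(\ell)\ \text{ if }\ e\le N(g)-Cg^{3/2},\qquad p\nmid D_g(\ell)\ \text{ if }\ e>N(g).
\]
If $g\ge2$ and $\ell$ has order exactly $N(g)$ modulo $p$, then also $p\mid D_g(\ell)$.
\item[(ii)] We have $\log_\ell D'_n(\ell)=n^2+O(n^{3/2})$. In particular $D'_n(\ell)=Q_n(\ell)^{1-o(1)}$ as $n\to\infty$.
\end{enumerate}
The lower bounds already hold for products of abelian varieties and split tori.
\end{thm}

\begin{cor}\label{cor:poly}
Let $0\neq P\in\Z[t]$ satisfy $P(\ell)\Dens_\ell(\alpha)\in\Z[1/\ell]$ for all $\ell$ and all points on $g$-dimensional products of an abelian variety and a torus over number fields. Then $t^{2e}-1$ divides $P$ for every $1\le e\le N(g)-Cg^{3/2}$, and
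\[
\deg P\ge\big(6/\pi^2-o(1)\big)\deg p_g,\qquad\text{where }\deg p_g\sim4g^4.
\]
\end{cor}

We do not determine $D_g(\ell)$ exactly. The factor $6/\pi^2$ reflects the multiplicities of the cyclotomic factors, which we settle asymptotically for $D'_n(\ell)$ but not for $D_g(\ell)$.

\subsection{Elliptic curves}
Here \cite[Theorem 4]{LP} gives the bound $(\ell-1)(\ell^2-1)^2(\ell^E-1)$, with $E=4$ or $E=6$ according as there is complex multiplication or not. The exact answer is the following.

\begin{thm}\label{thm:elliptic}
Fix $\ell$. Up to powers of $\ell$, the least common denominator of the numbers $\Dens_\ell(\alpha)$, for points on elliptic curves over number fields, is $(\ell^2-1)(\ell^4-1)$ for curves with complex multiplication over $\overline K$, and $(\ell^2-1)(\ell^3-1)$ for the others.
\end{thm}

\subsection{Methods and notation}
Theorem \ref{thm:formula} comes from a change of variables as in Weyl's integration formula. Theorem \ref{thm:bound} is proved by semisimple descent and homogeneity on slices to nilpotent orbits. These tools are due to Harish-Chandra and Slodowy \cite{HC,Slo}; see \cite{GGH} for a recent study of related integrals. For Theorem \ref{thm:sharp} we use generic abelian varieties to reach large $e$, and the product of a Picard threefold with a CM elliptic curve to produce the factors $\ell^e+1$.

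We write $|\cdot|$ for the $\ell$-adic absolute value and set $x:=|\ell|=1/\ell$. The Haar probability measure on a compact group $G$ is $\mu_G$, or just $\mu$, and $\Z_\ell^d$ has volume $1$.

\section{The density as a sum of $\ell$-adic integrals}

\subsection{Reduction to semiabelian varieties}\label{sec:reduction}
Let $A$ be any algebraic group. The Zariski closure $A'$ of the group generated by $\alpha$ is commutative. If $c$ is the order of $\alpha$ in $A'/A'^0$, then $\ord(\alpha\bmod\p)=c\cdot\ord(c\alpha\bmod\p)$ for almost all $\p$. So $\Dens_m(\alpha)=0$ if $\gcd(c,m)>1$, and otherwise we may replace $(A,\alpha)$ by $(A'^0,c\alpha)$.

A connected commutative group is an extension of a semiabelian variety by a vector group. Dividing by the vector group does not change the Galois set $\ell^{-\infty}\alpha$, and it changes the order of a reduction only by a power of the residue characteristic. We therefore assume that $A$ is semiabelian.

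\subsection{Regular elements}
Write $X=\ell^{-\infty}\alpha$. It is a compact open subset of an affine space $X_\Q$ under $V_\ell A$. We call $\sigma\in\Gamma$ \emph{regular} if $1$ is not an eigenvalue of $\sigma$ on $V_\ell A$. Such an element has exactly one fixed point in $X_\Q$, which varies continuously with $\sigma$. Let $S\subseteq\Gamma$ be the set of elements with a fixed point in $X$. The next lemma follows the argument of \cite[Theorem 3.2]{JR}.

\begin{lem}\label{lem:cheb}
Almost every element of $\Gamma$ is regular, the boundary of $S$ has measure zero, and $\Dens_\ell(\alpha)=\mu(S)$.
\end{lem}

\begin{proof}
Outside a finite set of primes, $A$ spreads out to an extension of an abelian scheme by a torus, $\alpha$ is integral, and multiplication by $\ell$ is finite \'etale. For such $\p$ the division points are unramified and reduce bijectively to those of $(\alpha\bmod\p)$. The group of points over the residue field is finite, so Frobenius is regular. It lies in $S$ if and only if $(\alpha\bmod\p)$ is infinitely $\ell$-divisible in this group, that is, has order prime to $\ell$.

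Frobenius elements are dense, so the zero set of the analytic function $\det(1-\sigma\mid V_\ell A)$ has empty interior, and hence measure zero. The set $S$ is closed because $X$ is compact, and its regular elements are interior points because $X$ is open. So its boundary has measure zero, and the Chebotarev theorem in the form \cite[I.2.2]{SerreAb} applies.
\end{proof}

\begin{lem}\label{lem:finite}
The points of $X$ which are fixed by some regular element form finitely many $\Gamma$-orbits.
\end{lem}

\begin{proof}
Let $\mathbf G$ be the Zariski closure of $\Gamma$ in the affine group of $X_\Q$, with unipotent radical $\mathbf U$. By Mostow's theorem \cite{Mos} we have $\mathbf G=\mathbf U\rtimes\mathbf L$ with $\mathbf L$ reductive, and every reductive subgroup of $\mathbf G$, connected or not, is conjugate into $\mathbf L$ under $\mathbf U(\Q_\ell)$. By complete reducibility $\mathbf L$ fixes a point of $X_\Q$. Let $\Omega$ be the orbit of this point under $\mathbf G(\Q_\ell)$, or equivalently under $\mathbf U(\Q_\ell)$. Orbits of unipotent groups on affine varieties are Zariski closed, so $\Omega$ is a closed analytic submanifold of $X_\Q$.

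If $\sigma$ is regular, its semisimple part has the same unique fixed point as $\sigma$, and is conjugate into $\mathbf L$. So this fixed point lies in $\Omega$. As $\Omega\cap X$ is compact, it suffices to show that all $\Gamma$-orbits in $\Omega$ are open.

The Lie algebra $\g$ of $\Gamma$ is normalized by $\Gamma$, hence by $\mathbf G$. Take a regular $\sigma$ close to $1$, with fixed point $\beta\in\Omega$. With $\beta$ as the origin, $Y=\log\sigma\in\g$ is an invertible linear map. For $Z\in\Lie\mathbf G$ we have $[Y,Z]\in\g$ and $[Y,Z]\cdot\beta=Y(Z\cdot\beta)$. So $\g\cdot\beta$ contains $Y(T_\beta\Omega)$, and comparing dimensions gives $\g\cdot\beta=T_\beta\Omega$. Conjugating by $\mathbf G(\Q_\ell)$ gives the same equality at every point of $\Omega$.
\end{proof}

\subsection{The contribution of one orbit}
Fix $\beta\in X$, put $H=\Gamma_\beta$, and let $S_\beta$ be the set of regular elements whose fixed point lies in $\Gamma\beta$. Choose an analytic section $s$ of $\Gamma\to\Gamma/H$. Each element of $\Gamma$ is uniquely of the form $s(y)h$ with $h\in H$. We define analytic maps $c_\beta:\Gamma\to\Gamma$ and $f_\beta:\Gamma\to\Q_\ell$ by
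\[
c_\beta(s(y)h)=s(y)\,h\,s(y)^{-1},\qquad f_\beta(s(y)h)=\det(1-h\mid W_\beta).
\]

\begin{lem}\label{lem:orbit}
For every compact open $U\subseteq\Gamma$ we have $\mu(S_\beta\cap U)=\int_{c_\beta^{-1}(U)}|f_\beta|\,d\mu_\Gamma$.
\end{lem}

\begin{proof}
Let $\g$ and $\h$ be the Lie algebras of $\Gamma$ and $H$, and identify tangent spaces with $\g$ by left translation. The tangent space to the section at $s(y)$ is a complement to $\h$. For $Y$ in this complement and $Z\in\h$, the differential of $c_\beta$ at $s(y)h$ is
\[
\Ad(h^{-1})Y+Z\ \longmapsto\ \Ad(s(y))\big(\Ad(h^{-1})Y+Z-Y\big).
\]
We have $|\det\Ad(s(y))|=1$ because $\Gamma$ is compact. The remaining map is the identity on $\h$ and induces $1-\Ad(h)$ on $\g/\h\cong W_\beta$. So the Jacobian of $c_\beta$ has absolute value $|f_\beta|$.

Let $R$ be the inverse image under $c_\beta$ of the set of regular elements. The function $f_\beta$ does not vanish on $R$. The map $c_\beta:R\to S_\beta$ is bijective, because $y$ is recovered from the unique fixed point. Outside $R$ we have $f_\beta=0$ almost everywhere: where $f_\beta\neq0$ the map $c_\beta$ is a local isomorphism, and the non-regular elements form a null set. The lemma is now the change of variables formula.
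\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Up to a null set, $S$ is the disjoint union of the sets $S_\beta$ for $\beta\in\Gamma\backslash X$. Only finitely many are non-empty, by Lemma \ref{lem:finite}. Lemma \ref{lem:orbit} with $U=\Gamma$ shows that $\mu(S_\beta)$ is the integral in the statement, and we conclude by Lemma \ref{lem:cheb}.
\end{proof}

\section{Explicit universal denominators}

\subsection{Local denominators}

\begin{defi}
Let $f$ be an analytic function on an $\ell$-adic manifold. An integer $Q$ \emph{clears} $f$ at a point if, in some chart around that point, $Q\int_U|f|\in\Z[1/\ell]$ for every compact open subset $U$ of the chart.
\end{defi}

The absolute value of a non-vanishing analytic function is locally a constant power of $\ell$. So the notion does not depend on the coordinates, and is unchanged when $f$ is multiplied by such a function. If $Q$ clears $f$ at every point of a compact open $U\subseteq\Q_\ell^d$, then $Q\int_U|f|\in\Z[1/\ell]$.

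\begin{lem}\label{lem:clear}
\textup{(a)} If $\pi$ is a submersion at $y$, then $Q$ clears $f\circ\pi$ at $y$ if and only if it clears $f$ at $\pi(y)$.

\textup{(b)} Let $f$ be a polynomial on $\Q_\ell^d$ which is homogeneous of degree $k$ for positive integer weights $w_1,\dots,w_d$. If $Q$ clears $f$ at all non-zero points, then $(\ell^{k+\sum w_i}-1)Q$ clears $f$ at $0$.
\end{lem}

\begin{proof}
(a) Locally $\pi$ is a projection, and compact open sets are finite disjoint unions of products of balls.

(b) Put $B_j=\prod_i\ell^{jw_i}\Z_\ell$. Then $(1-x^{k+\sum w_i})\int_{B_j}|f|=\int_{B_j\setminus B_{j+1}}|f|$. Every compact open set containing $0$ is the disjoint union of some $B_j$ and a compact open set avoiding $0$.
\end{proof}

\subsection{The determinant on a Lie algebra}\label{sec:Lie}
Let $W$ be a finite-dimensional $\Q_\ell$-vector space and $\g\subseteq\mathfrak{gl}(W)$ a Lie algebra acting semisimply. We use the following standard facts \cite[I.6 and VII.1]{Bou}. The algebra $\g$ is reductive, it is closed under Jordan decomposition, and its nilpotent elements lie in $[\g,\g]$. The centralizer in $\g$ of a semisimple element of $\g$, or of a semisimple element of $\GL(W)$ normalizing $\g$, again acts semisimply. The centralizer $\g^Y$ of any $Y\in\g$ has even codimension.

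A nilpotent $Y\in\g$ belongs to an $\mathfrak{sl}_2$-triple $(Y,Y_0,Y_-)$, taken to be zero if $Y=0$. Its \emph{Slodowy slice} is $\Sigma=Y+\g^{Y_-}$, of dimension $\dim\g^Y$. The action $Z\mapsto t^2\Ad(t^{-Y_0})Z$ of $\Q_\ell^\times$ fixes $Y$ and preserves $\Sigma$. Each irreducible $\mathfrak{sl}_2$-summand of $\g$ of dimension $d$ contributes one coordinate of weight $d+1$ on $\Sigma$. So the weights are positive, with sum $\dim\g+\dim\g^Y$, and $\det$ has degree $2\dim W$.

We have
\begin{equation}\label{eq:transverse}
\g=[\g,Z]+\g^{Y_-}\qquad\text{for all }Z\in\Sigma.
\end{equation}
Indeed this holds at $Y$, hence near $Y$, hence on all of $\Sigma$ by the contracting action. Thus $(Z',Z)\mapsto\Ad(\exp Z')Z$ is a submersion from a neighbourhood of $\{0\}\times\Sigma$ in $\g\times\Sigma$ to $\g$. By Lemma \ref{lem:clear}(a), an integer which clears $\det$ on $\g$ at a point of $\Sigma$ also clears $\det|_\Sigma$ there.

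\begin{prop}\label{prop:Lie}
For $Y\in\g$ put $e=\dim W+\frac12(\dim\g+\dim\g^Y)$. Then $Q_e(\ell)$ clears $\det$ on $\g$ at $Y$.
\end{prop}

\begin{proof}
We use induction on $e$, over all triples $(\g,W,Y)$. The case $W=0$ is trivial.

Suppose first that the semisimple part $Y_s$ is non-zero. Let $\m$ and $\mathfrak n$ be the kernel and the image of $\ad Y_s$ on $\g$. Since $\ad Y$ is invertible on $\mathfrak n$, the map $(Z',Z)\mapsto\Ad(\exp Z')Z$ from $\mathfrak n\times\m$ to $\g$ is a local isomorphism at $(0,Y)$. It pulls $\det$ back to a non-vanishing function times $\det(Z\mid W')$, where $W'=\ker Y_s$. Let $\g'$ and $Y'$ be the images of $\m$ and $Y$ in $\mathfrak{gl}(W')$. As $\g'$ is a direct factor of $\m$, we have $\dim\g'\le\dim\g$ and $\dim\g'^{Y'}\le\dim\g^Y$, while $\dim W'<\dim W$. By induction and Lemma \ref{lem:clear}(a), already $Q_{e-1}(\ell)$ clears $\det$ at $Y$.

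Now let $Y$ be nilpotent and let $Z\in\Sigma\setminus\{Y\}$. We claim that $Q_{e-1}(\ell)$ clears $\det$ at $Z$. By \eqref{eq:transverse} we have $\dim\g^Z\le\dim\g^Y$, so the previous paragraph applies if $Z$ is not nilpotent. If $Z$ is nilpotent, then $Z\in[\g,Z]$, and
\[
2Z-[Y_0,Z]=(2-\ad Y_0)(Z-Y)
\]
is a non-zero element of $[\g,Z]\cap\g^{Y_-}$. The sum \eqref{eq:transverse} is then not direct, so $\dim\g^Z<\dim\g^Y$ and induction applies. This proves the claim.

On $\Sigma$, the degree of $\det$ plus the sum of the weights is $2e$. By Lemma \ref{lem:clear}(b), the integer $(\ell^{2e}-1)Q_{e-1}(\ell)$ clears $\det|_\Sigma$ at $Y$. By Lemma \ref{lem:clear}(a), it clears $\det$ at $Y$.
\end{proof}

\subsection{Passage to compact groups}

\begin{prop}\label{prop:group}
Let $H\subseteq\GL(W)$ be a compact subgroup acting semisimply, and let $n\ge\dim H+\dim W$. Then $Q_n(\ell)$ clears $h\mapsto\det(1-h)$ at every point of $H$.
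\end{prop}

\begin{proof}
The Lie algebra $\h$ of $H$ acts semisimply, by Clifford's theorem. Let $h=su$ be the Jordan decomposition of $h\in H$. Then $\Ad(s)$ preserves $\h$; let $\m$ and $\mathfrak n$ be the kernel and the image of $\Ad(s)-1$ on $\h$. For suitable $k\ge1$ we have $\log(h^k)\in\h$, with nilpotent part $k\log u$. Hence $\log u\in\m$.

The map $(Z',Z)\mapsto\exp(Z')\,h\exp(Z)\exp(-Z')$ from $\mathfrak n\times\m$ to $H$ is a local isomorphism at $0$. Up to a non-vanishing factor, it pulls our function back to $\det(1-u\exp Z\mid W')$ with $W'=\ker(s-1)$. Up to another such factor, this is $\det(\log(u\exp Z)\mid W')$.

The map $Z\mapsto\log(u\exp Z)$ is a local isomorphism from $(\m,0)$ to $(\m,\log u)$. This is the Campbell--Hausdorff formula if $u$ is close to $1$. We reduce to that case by conjugating with $t^{Y_0}$ for small $t$, where $(\log u,Y_0,Y_-)$ is an $\mathfrak{sl}_2$-triple in $\m$. It remains to apply Lemma \ref{lem:clear}(a), and Proposition \ref{prop:Lie} for the image of $\m$ in $\mathfrak{gl}(W')$.
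\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
By Section \ref{sec:reduction} we may suppose that $A$ is an extension of an abelian variety $B$ of dimension $a$ by a torus $T$ of dimension at most $g-a$. For $\beta\in X$, let $\overline\Gamma_\beta$ be the image of $\Gamma_\beta$ acting on the semisimplification of $W_\beta$, and put $n_\beta=\dim\overline\Gamma_\beta+\dim W_\beta$. Clearly $n_\beta\le\dim\Gamma$.

The action on the semisimplification factors through the action on $V_\ell B\oplus V_\ell T$. Over a finite extension, Galois acts on $V_\ell B$ by symplectic similitudes with cyclotomic multiplier, and on $V_\ell T$ by the cyclotomic character. Hence also
\[
n_\beta\le(2a^2+a+1)+(g+a)\le N(g).
\]

Let $n$ be any upper bound for the $n_\beta$. The function $f_\beta$ is the pull-back of $\det(1-h)$ under a submersion $\Gamma\to\overline\Gamma_\beta$. So $Q_n(\ell)$ clears it everywhere, by Proposition \ref{prop:group}. If $\Gamma'\subseteq\Gamma$ is an open pro-$\ell$ subgroup, then $\mu/\mu(\Gamma')$ is locally a power of $\ell$ times the coordinate measure. Lemmas \ref{lem:cheb}--\ref{lem:orbit} now give
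\begin{equation}\label{eq:local}
Q_n(\ell)\cdot\mu(S\cap U)/\mu(\Gamma')\in\Z[1/\ell]\qquad\text{for every compact open }U\subseteq\Gamma.
\end{equation}

To finish we decompose into cosets as in \cite{BP}, using a subscript to indicate the prime $\ell\mid m$. Over $K'=K(A[m])$ the $\ell$-power division points of $\alpha$ generate a pro-$\ell$ extension, whose group $\Gamma'_\ell$ is open in $\Gamma_\ell$. The compositum of these extensions has group $\prod_\ell\Gamma'_\ell$ over $K'$. Each $S_\ell$ has null boundary, so the Chebotarev theorem gives
\[
\Dens_m(\alpha)=\frac1{[K':K]}\sum_{\sigma}\prod_{\ell\mid m}\frac{\mu(S_\ell\cap\sigma\Gamma'_\ell)}{\mu(\Gamma'_\ell)},
\]
where $\sigma$ runs over lifts of the elements of $\Gal(K'/K)$. Both assertions follow from \eqref{eq:local}, because $[K':K]$ divides $\prod_{\ell\mid m}\#\GL_{2g}(\mathbb F_\ell)$.
\end{proof}

\section{Sharpness of the denominators}

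\subsection{Integrals which are densities}

\begin{lem}\label{lem:realize}
Let $A/K$ be the product of an abelian variety and a split torus, and let $\g\subseteq\mathfrak{gl}(V_\ell A)$ be the Lie algebra of its $\ell$-adic representation. The mean of $|\det|$ over any lattice $\Lambda\subseteq\g$ is a power of $\ell$ times $\Dens_\ell(\alpha)$, for a point $\alpha$ over a finite extension of $K(A[\ell])$ with $\dim\Gamma=\dim\g+\dim V_\ell A$. If $D$ is a common denominator of these densities up to powers of $\ell$, then $(\ell-1)D$ clears $\det$ at every point of $\g$.
\end{lem}

\begin{proof}
The group $\Gm$ and all non-zero abelian varieties have infinite rank over $\overline K$ \cite{FJ}. So, after extending $K$, some $\alpha_0\in A(K)$ generates a Zariski-dense subgroup. For such a point the Galois group contains the translations by $\ell^kT_\ell A$ for some $k\ge1$ \cite[Theorem 2]{Ber}. Choose $\alpha$ with $\ell^k\alpha=\alpha_0$ and extend $K$ to $K(\ell^{-k}\alpha_0)$. The group $\Gamma$ of $\alpha$ then contains all translations by $T_\ell A$.

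For large $i$, the set $\exp(\ell^i\Lambda)$ is an open subgroup of the image of the $\ell$-adic representation. Over its fixed field $\Gamma$ still contains all translations. By Theorem \ref{thm:formula}, the density is then the mean of $|\det(1-\exp Y)|=|\det Y|$ over $\ell^i\Lambda$.

If $Y\notin\Lambda$, the difference of the lattices $\Z_\ell Y+\Lambda$ and $\ell\Z_\ell Y+\Lambda$ is a disjoint union of cosets $uY+\Lambda$ with $u\in\Z_\ell^\times$. Their number is $\ell-1$ times a power of $\ell$, and $|\det|$ has the same integral over each. This gives the last assertion.
\end{proof}

\subsection{Four building blocks}
In the list below, $L$ is an imaginary quadratic field in which $\ell$ is inert. Its completion $L_\ell$ has ring of integers $\mathcal O=\Z_\ell[\theta]$ and norm $\Nm$, so that $|\Nm(s+t\theta)|=\max(|s|,|t|)^2$ for $s,t\in\Q_\ell$. We put $\delta=\theta-\bar\theta$, and we let $E$ be an elliptic curve with complex multiplication by $L$.

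For each \emph{block} we give the Lie algebra $\g$, and the determinant $f$ (up to a constant) in coordinates on $\g$ or on a Slodowy slice. One coordinate is always the differential $z$ of the cyclotomic character. The \emph{sequence} of the block assigns to $j\ge0$ the mean of $|f|$ over the set where $z\in\ell^j\Z_\ell^\times$ and the other coordinates are integral.

\begin{enumerate}
\item The group $\Gm$, with $\g=\Q_\ell$ and $f=z$. The sequence is $x^j$.
\item A principally polarized abelian variety of dimension $h$ with $\g=\mathfrak{gsp}_{2h}$. Multiplying by the matrix $\omega$ of the symplectic form identifies $\g$ with $\{M:M-M^t=z\omega\}$, and $f=\det M$. The other coordinates are the $M_{ik}$ with $i\ge k$. We call the sequence $\mathsf S_h(j)$.
\item The power $E^r$ for $r\ge1$, with $\g=L_\ell$. Writing $\delta Y=z\theta+y$ for $Y\in\g$, we have $f=\Nm(z\theta+y)^r$. The sequence is
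\begin{equation}\label{eq:C}
\mathsf C_r(j)=x^{(2r+1)j}+(1-x)\frac{1-x^{(2r+1)j}}{1-x^{2r+1}}.
\end{equation}
\item The product $B\times E^r$ for $r\ge0$. Here $B$ is an abelian threefold with an action of $L$ of signature $(2,1)$, and $\g=\mathfrak{gu}_3=\{Y\in\Mat_3(L_\ell):Y+Y^*=z\}$.
\end{enumerate}

We compute $f$ for the last block. The Hodge structures $\bigwedge^3_LH_1(B,\Q)(-1)$ and $H_1(E,\Q)$ have rank one over $L$ and, for a suitable normalization of the action on $E$, the same type. So they are isomorphic. By Deligne's theorem that Hodge classes on abelian varieties are absolutely Hodge \cite{Del}, the induced $\ell$-adic isomorphism commutes with an open subgroup of Galois. Hence $Y$ acts on $V_\ell E$ as $\tr Y-z$.

After scaling the Hermitian form, we may take it to be antidiagonal with entries $1$. Write $\delta Y=z\theta-R$, so that $R=R^*$. We use the Slodowy slice
\[
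R=\begin{pmatrix}w_0&0&1\\ v&y&0\\ w_1&\bar v&w_0\end{pmatrix},\qquad w_0,w_1,y\in\Q_\ell,\quad v\in L_\ell.
\]
The characteristic polynomial of $R$ is $(t-y)((t-w_0)^2-w_1)-\Nm v$. Replace $w_0,w_1$ by the coordinates $a,c$ defined by $(t-w_0)^2-w_1=(t-z\theta)(t-z\bar\theta)+at+c$. Then $\delta(\tr Y-z)=z\theta+a-y$, and
\begin{equation}\label{eq:f}
f=\Nm\big((z\theta-y)(c+az\theta)-\Nm v\big)\cdot\Nm(z\theta+a-y)^r.
\end{equation}
We take the mean over $y,a,c\in\Z_\ell$ and $v\in\mathcal O$, and call the sequence $\mathsf P_r(j)$.

\begin{lem}\label{lem:independent}
Any finite list of blocks can be realized over a number field in such a way that the Lie algebra of the product is the fibre product over $z$ of the Lie algebras above.
\end{lem}

\begin{proof}
Use distinct fields $L_1,\dots,L_k$ for the blocks of types (3) and (4). Let the varieties in (2) and the threefolds in (4) vary independently over Siegel and Picard modular varieties with level structure. The geometric monodromy group is a product of arithmetic subgroups of the groups $\mathrm{Sp}_{2h}$ and $\mathrm{SU}(2,1)$. So the Lie algebra of its $\ell$-adic closure is the derived algebra of the fibre product. By Serre's $\ell$-adic form of Hilbert's irreducibility theorem, some closed point of the base has the same $\ell$-adic Lie algebra as the generic point (\cite[\S10.6]{SerreMW}, \cite[\S1]{Noot}).

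At this point the Lie algebra lies in the fibre product and contains its derived algebra. The quotient of the fibre product by its derived algebra has dimension $k+1$ and acts faithfully on the Tate module of $\Gm\times E_1\times\dots\times E_k$. The Galois image there has dimension $k+1$ by the theory of complex multiplication, since the norm-one tori of the $L_i$ are pairwise non-isogenous over $\Q$.
\end{proof}

Fix a prime $p\nmid\ell(\ell-1)$; from now on \emph{unit} means unit of $\Z_{(p)}$. The \emph{size} of a block $A$ is $\dim\g-1+\dim V_\ell A$. For the types (1), (3), (4) it equals $1$, $2r+1$, $2r+15$. We say that a sequence has \emph{dimension at most $g$} if it is a $\Z_{(p)}$-linear combination of products of block sequences, where the dimensions of the blocks in each product add up to at most $g$. \emph{Size at most $n$} is defined likewise. These bounds add when sequences are multiplied.

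\begin{lem}\label{lem:sum}
If a sequence $F$ has dimension at most $g$, then $D_g(\ell)\sum_{j\ge0}x^jF(j)\in\Z_{(p)}$. If it has size at most $n-1$, the same holds with $D'_n(\ell)$.
\end{lem}

\begin{proof}
We may suppose that $F$ is a non-empty product of block sequences, and realize the blocks as in Lemma \ref{lem:independent}. The product of their functions $f$ is, up to a constant, the determinant on a Slodowy slice of the fibre product. By Lemma \ref{lem:realize} and the remark after \eqref{eq:transverse}, it is cleared everywhere by $(\ell-1)D_g(\ell)$, respectively $(\ell-1)D'_n(\ell)$. Its absolute value has integral $(1-x)\sum_jx^jF(j)$ over the points with integral coordinates.
\end{proof}

\subsection{Some Fourier transforms}
Let $\psi$ be a character of $\Q_\ell$ with kernel $\Z_\ell$, and put
\[
\gamma(s)=\frac{1-x^{-s}}{1-x^{s+1}}.
\]
Let $s>0$ and $k\ge1$. On $\Z_\ell$ we have $\max(|t|,x^j)^s=1+(1-x^{-s})\sum_{i=1}^jx^{is}\mathbf 1_{\ell^i\Z_\ell}(t)$. Hence, for $|\xi|=\ell^k$,
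\begin{equation}\label{eq:FT}
\int_{\Z_\ell}\max(|t|,x^j)^s\,\psi(\xi t)\,dt=\gamma(s)\big(x^{k(s+1)}-x^{(j+1)(s+1)}\big)\qquad\text{if }k\le j,
\end{equation}
and the integral vanishes if $k>j$. Next, for $0\neq w\in\Z_\ell^d$ we have
\begin{equation}\label{eq:row}
\int_{\Z_\ell^d}|v\cdot w|^s\,\psi(v_1/\ell^k)\,dv=
\begin{cases}\gamma(s)x^{k(s+1)}|w_1|^s&\text{if }w_2,\dots,w_d\in\ell^kw_1\Z_\ell,\\0&\text{otherwise.}\end{cases}
\end{equation}
In the first case, use $v\cdot w/w_1$ as a coordinate and let $j\to\infty$ in \eqref{eq:FT}. In the second, the character is non-trivial on the integral vectors orthogonal to $w$.

We apply \eqref{eq:row} to the determinant and to the Pfaffian. The results are instances of known local functional equations (see \cite{Igusa}), and we include the short derivations. Consider
\[
\int_{\Mat_d(\Z_\ell)}|\det M|^s\,\psi\Big(\sum_{i\le r}M_{ii}/\ell^{k_i}\Big)dM,\qquad k_1,\dots,k_r\ge1.
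\]
Let $M'$ be obtained by deleting the first row and column, and integrate over the first row. The condition in \eqref{eq:row} says that the rest of the first column lies in $\ell^{k_1}M'\Z_\ell^{d-1}$, a set of volume $x^{k_1(d-1)}|\det M'|$. We get $\gamma(s)x^{k_1(s+d)}$ times the analogous integral for $(d-1,s+1)$. We iterate, starting from $s=1$, and use the classical formula $\int_{\Mat_k(\Z_\ell)}|\det|^s=\prod_{i=1}^k(1-x^i)/(1-x^{i+s})$. This gives
\begin{equation}\label{eq:det}
\int_{\Mat_d(\Z_\ell)}|\det M|\,\psi(\tr\xi^tM)\,dM=\kappa_r\,x^{(d+1)\sum k_i},\qquad
\kappa_r=\prod_{i=1}^r\gamma(i)\prod_{i=1}^{d-r}\frac{1-x^i}{1-x^{i+r+1}},
\end{equation}
for any $\xi\in\Mat_d(\Q_\ell)$ whose non-integral elementary divisors are $\ell^{-k_1},\dots,\ell^{-k_r}$.

Let $\Alt_{2h}$ be the group of alternating $2h\times2h$ matrices over $\Z_\ell$, and put
\[
\chi(\eta)=\psi\Big(\sum_i\eta_{2i-1,2i}/\ell\Big),\qquad\Theta_h(s)=\int_{\Alt_{2h}}|\Pf\eta|^s\chi(\eta)\,d\eta.
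\]
Let $\eta''$ be obtained by deleting the first two rows and columns. The Pfaffian is a linear form in $(\eta_{12},\dots,\eta_{1,2h})$. Its coefficient vector has first entry $\Pf\eta''$, and generically spans the kernel of $(\eta_{ik})_{i,k\ge2}$. So the condition in \eqref{eq:row} reads $(\eta_{i2})_{i\ge3}\in\ell\eta''\Z_\ell^{2h-2}$, a set of volume $x^{2h-2}|\Pf\eta''|^2$. Thus
\begin{equation}\label{eq:Pf}
\Theta_h(s)=\gamma(s)\,x^{s+2h-1}\,\Theta_{h-1}(s+2),\qquad\Theta_0=1.
\end{equation}

\subsection{The symplectic block}
Put $a_h=h(2h+3)=N(h)-1$.

\begin{prop}\label{prop:symplectic}
If the order of $\ell$ modulo $p$ exceeds $\max(a_h,6)$, then the sequence $x^{a_hj}$ has dimension at most $h$.
\end{prop}

\begin{proof}
The case $h=0$ is the empty product. By induction it suffices to prove that $\mathsf S_h(j)=\sum_{i=0}^hc_ix^{a_ij}$, with all $c_i\in\Z_{(p)}$ and $c_h$ a unit. By hypothesis, $1-x^i$ is a unit for $0<i\le\max(a_h,4h+2)$.

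Take $\omega$ block diagonal with $\omega_{2i-1,2i}=1$. For $\eta\in\Alt_{2h}$, let $F(\eta)$ be the mean of $|\det M|$ over the integral matrices with $M-M^t=\eta$. Its Fourier coefficients are the integrals \eqref{eq:det} for $d=2h$ and alternating $\xi$. All unimodular alternating forms are equivalent, so $F$ is constant on $\ell^j\omega+\ell^{j+1}\Alt_{2h}$, with value $\mathsf S_h(j)$.

Put $u=-4h-2$. For $i\le h$ and $\eta\in\Alt_{2i}$ with elementary divisors $\ell^{\nu_1},\ell^{\nu_1},\dots,\ell^{\nu_i},\ell^{\nu_i}$, define
\[
\phi_J(\eta)=\kappa_{2h-2\#\{k\,:\,\nu_k\ge J\}}\;x^{u\sum_k\min(\nu_k,J)}.
\]
By \eqref{eq:det}, the Fourier coefficient of $F$ at $\ell^{-J}\eta$ is $x^{-uhJ}\phi_J(\eta)$. The group $\Alt_{2h}/\ell^J\Alt_{2h}$ has order $\ell^{Jh(2h-1)}$, and $-uh-h(2h-1)=a_h$. Fourier inversion on this group, with $J=j+1$, gives
\[
\mathsf S_h(j)=x^{a_h(j+1)}\int_{\Alt_{2h}}\phi_{j+1}(\eta)\chi(\eta)\,d\eta.
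\]

Let $y_i(j)$ be the mean of $\phi_j$ on $\Alt_{2i}$, so that $y_i(0)=\kappa_{2h-2i}$ is a unit. Fix the reduction of an alternating matrix $\eta$ modulo $\ell$, say of corank $2i$. Then $\eta$ is equivalent to the sum of a unimodular form and a Schur complement $\ell\eta'$, with $\eta'$ uniformly distributed in $\Alt_{2i}$. So the mean of $\phi_{j+1}$ over this residue class is $x^{ui}y_i(j)$. Consequently
\begin{equation}\label{eq:rec}
\mathsf S_h(j)=x^{a_h(j+1)}\sum_{i=0}^h\tau_i\,x^{ui}y_i(j),\qquad y_i(j+1)=\sum_{k\le i}\pi_{ik}\,x^{uk}y_k(j).
\end{equation}
Here $\pi_{ik}$ is the proportion of $\Alt_{2i}$ with corank $2k$ modulo $\ell$, and $\tau_i$ is the integral of $\chi$ over the part of $\Alt_{2h}$ with corank $2i$ modulo $\ell$. Both lie in $\Z[1/\ell]$; for $\tau_i$ this holds because the domain is stable under $\Z_\ell^\times$.

The recursion for $y$ is triangular, with eigenvalues $x^{i(2i-1)+ui}=x^{a_{h-i}-a_h}$. These are distinct modulo $p$, so it is diagonalizable over $\Z_{(p)}$. Hence $\mathsf S_h$ has the required shape, and $c_h$ comes from the eigenvalue $1$.

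To find the corresponding eigenvector, put $\zeta_i(s)=\int_{\Alt_{2i}}|\Pf|^s$. The same decomposition into residue classes gives
\[
\zeta_i(s)=\sum_{k\le i}\pi_{ik}x^{sk}\zeta_k(s),\qquad\Theta_h(s)=\sum_i\tau_ix^{si}\zeta_i(s).
\]
So the $\zeta_i$ are rational functions of $x^s$, regular at $s=u$, and $(\zeta_i(u))_i$ is an eigenvector for $1$ with $\zeta_0=1$. The other eigenvectors have zeroth coordinate $0$, so the component of $y(0)$ along this one is $\kappa_{2h}\zeta(u)$. Therefore $c_h=x^{a_h}\kappa_{2h}\Theta_h(u)$. By \eqref{eq:Pf}, $\Theta_h(u)$ is a power of $x$ times $\gamma(-4h-2)\gamma(-4h)\cdots\gamma(-2h-4)$, which is a unit.
\end{proof}

\subsection{The unitary block}
We now produce a sequence with alternating signs. The choice of $\mathfrak{gu}_3$ is suggested by the quadratic character in the subregular germs of orbital integrals on unitary groups \cite{LS}. Write
\[
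T_i(j)=\sum_{k=1}^j(-x^i)^k=-x^i\,\frac{1-(-x^i)^j}{1+x^i}.
\]

\begin{prop}\label{prop:unitary}
Let $r\ge1$, $t=2r+1$ and $J=j+1$. The sequence $\Delta_r=\mathsf P_r-\mathsf C_r\mathsf P_0$ is given by
\begin{equation}\label{eq:Delta}
\Delta_r(j)=u_r\,x^{3j}\big(T_{t+9}(j)-x^{tJ}T_9(j)-x^{5J}T_{t+4}(j)+x^{(t+5)J}T_4(j)\big),
\end{equation}
where $u_r=\frac{x-x^3}{1-x^3}(1-x)\gamma(3)\gamma(4)\gamma(2r)$.
\end{prop}

\begin{proof}
Fix $z\in\ell^j\Z_\ell^\times$ and put $\rho_s(y)=\max(|y|,x^j)^s$. Substitute $v=(z\theta-y)v'$. The first factor of \eqref{eq:f} then has absolute value
\begin{equation}\label{eq:first}
\rho_2(y)\max\Big(\big|c-(z(\theta+\bar\theta)-y)\Nm v'\big|,\ x^j\,|a+\Nm v'|\Big)^2.
\end{equation}
We must integrate this against $\rho_{2r}(a-y)-\mathsf C_r(j)$, whose mean over $a$ is zero. If $v'\notin\mathcal O$, then \eqref{eq:first} is independent of $a$, so this region contributes nothing. On the region $v'\in\mathcal O$ we have $dv=\rho_2(y)\,dv'$, and we integrate over $c$ using
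\[
\int_{\Z_\ell}\max(|c|,|w|)^2dc=\frac{1-x}{1-x^3}+\frac{x-x^3}{1-x^3}|w|^3\qquad(w\in\Z_\ell).
\]
The constant term again contributes nothing. Hence
\[
\Delta_r(j)=\frac{x-x^3}{1-x^3}\,x^{3j}\int_{\Z_\ell^2\times\mathcal O}\rho_4(y)\,|a+\Nm v'|^3\big(\rho_{2r}(a-y)-\mathsf C_r(j)\big)\,dy\,da\,dv'.
\]

For $|\xi|=\ell^k$ we have $\int_{\mathcal O}\psi(\xi\Nm v')\,dv'=(-x)^k$. For $k\le1$ this is a count modulo $\ell$. For $k\ge2$ the set $\mathcal O^\times$ contributes zero, and we use induction. Now expand the last factor of the integrand in characters, write $a-y=(a+\Nm v')-y-\Nm v'$, and apply \eqref{eq:FT}. There are $(1-x)x^{-k}$ characters of order $\ell^k$, so
\[
\Delta_r(j)=u_r\,x^{3j}\sum_{k=1}^j(-x^4)^k(x^{5k}-x^{5J})(x^{tk}-x^{tJ}).
\]
Multiplying out gives \eqref{eq:Delta}.
\end{proof}

\begin{cor}\label{cor:sign}
If the order of $\ell^2$ modulo $p$ exceeds $12$, then the sequence $(-x^{15})^j$ has dimension at most $11$. Moreover, for $a\ge15$ the sequence $(-x^a)^j$ has size at most $a+3$.
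\end{cor}

\begin{proof}
The numbers $1\pm x^i$ with $1\le i\le12$ are units. By \eqref{eq:Delta}, $\Delta_1$ is a $\Z_{(p)}$-combination of $x^{3j},x^{6j},x^{8j},x^{11j}$ and $(-x^{15})^j$. The last coefficient is $u_1x^{12}$ times
\[
\frac1{1+x^{12}}-\frac1{1+x^9}-\frac1{1+x^7}+\frac1{1+x^4}=\frac{-x^4(1-x^3)(1-x^5)(1-x^8)(1+x^8)}{(1+x^4)(1+x^7)(1+x^9)(1+x^{12})},
\]
so it is a unit. The sequence $\Delta_1$ has dimension at most $4$ and size at most $18$, while $x^{aj}$ has dimension and size at most $a$. Both claims follow.
\end{proof}

\subsection{The lower bounds}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $e$ be the order of $\ell^2$ modulo $p$, and choose the sign in $\lambda=\pm x^e$ so that $\lambda\equiv1\pmod p$.

(i) If $e>N(g)$ then $p\nmid p_g(\ell)$, so $p\nmid D_g(\ell)$ by Theorem \ref{thm:bound}. If $g\ge2$ and $\ell$ has order $N(g)=a_g+1$, we apply Lemma \ref{lem:sum} to $x^{a_gj}$, as Proposition \ref{prop:symplectic} allows. The sum is $1/(1-x^{N(g)})$, so $p\mid D_g(\ell)$.

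It remains to show that $p\mid D_{g'}(\ell)$ for some $g'\le\sqrt{e/2}+O(e^{1/4})$. Indeed, for a large enough $C$ the inequality $e\le N(g)-Cg^{3/2}$ then forces $g'\le g$. For $e=1$ the value \eqref{eq:JR} below suffices. For $2\le e<16$ we apply Lemma \ref{lem:sum} to $x^{(2e-1)j}$.

For $e\ge16$ write $e-16=a_h+a_{h'}+r$ with $r\ge0$, taking first $h$ and then $h'$ as large as possible. Since $a_{h+1}-a_h=4h+5$, we have $h\le\sqrt{e/2}$ and $h',r=O(e^{1/4})$. By Proposition \ref{prop:symplectic} and Corollary \ref{cor:sign}, the sequence
\[
(\lambda/x)^j=(\pm x^{15})^j\,x^{a_hj}\,x^{a_{h'}j}\,x^{rj}
\]
has dimension at most $g'=15+h+h'+r$. The sum in Lemma \ref{lem:sum} is $1/(1-\lambda)$, so $p\mid D_{g'}(\ell)$.

(ii) The upper bound follows from $D'_n(\ell)\le Q_n(\ell)\le\ell^{n(n+1)}$. For the lower bound let $e\ge16$. We claim that, for some $c\in\{0,3,8\}$, the sequence
\[
G(j)=x^{cj}\,\frac{1-\lambda^j}{1-\lambda}
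\]
has size at most $e+11$. If $\lambda=x^e$, then $e$ is odd, and the claim follows from \eqref{eq:C} with $2r+1=e$.

If $\lambda=-x^e$, let $t=2r+1$ be the odd number among $e-9$ and $e-4$. Then $u_r$ is a unit, and $\Delta_r$ has size at most $t+15\le e+11$. The term of \eqref{eq:Delta} containing $T_e$ is a unit times $G$. The other three terms contain $T_i$ with $e\nmid i$, so that $1+x^i$ is a unit. They are therefore $\Z_{(p)}$-combinations of $(-x^{t+12})^j$ and of sequences $x^{aj}$ with $a\le t+8$. These have size at most $t+15$ by Corollary \ref{cor:sign}, which proves the claim.

Let $k\ge1$ satisfy $8k+8\le e$ and $k(e+11)\le n$. Then $e-1-c(k-1)\ge15$, so the sequence $F(j)=G(j)^{k-1}(\lambda x^{-1-c(k-1)})^j$ has size at most $(k-1)(e+11)+e+2<n$. We have
\[
\sum_jx^jF(j)=\frac1{(1-\lambda)^k}\sum_{i=0}^{k-1}(-1)^i\binom{k-1}i\frac{1-\lambda}{1-\lambda^{i+1}}.
\]
As $k<p$, the last sum is congruent modulo $p$ to $\sum_i(-1)^i\binom{k-1}i\frac1{i+1}=\frac1k$. Lemma \ref{lem:sum} gives
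\[
v_p(D'_n(\ell))\ge k\cdot v_p(\ell^{2e}-1).
\]

For $n\ge16$ and $e\ge4\sqrt n$ we may take $k=\lfloor n/(e+11)\rfloor$. Let $\Phi_e$ be the $e$-th cyclotomic polynomial. The part of $\ell^{2e}-1$ supported on the primes modulo which $\ell^2$ has order $e$ is at least $\Phi_e(\ell^2)/e$, and $\log_\ell\Phi_e(\ell^2)=2\varphi(e)+O(1)$. Hence
\[
\log_\ell D'_n(\ell)\ge\sum_{4\sqrt n\le e\le n}\Big\lfloor\frac n{e+11}\Big\rfloor\big(2\varphi(e)-O(\log n)\big).
\]
We compare this with $\sum_e2\varphi(e)\lfloor n/e\rfloor=n(n+1)$. Omitting $e<4\sqrt n$ loses $O(n^{3/2})$. Replacing $e$ by $e+11$ in the denominator loses $O(\sum_{k\le n}n/k)$, and the logarithmic terms contribute $O(n\log^2n)$. The assertion follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:poly}]
The hypothesis also covers dimensions less than $g$, since we may add copies of $\Gm$ with the trivial point. Let $k\mid2e$ with $e\le N(g)-Cg^{3/2}$. For each prime $p\equiv1\pmod k$, Dirichlet's theorem provides a prime $\ell$ of order $k$ modulo $p$. Then $p\mid\Phi_k(\ell)$, and $p\mid P(\ell)$ by Theorem \ref{thm:sharp}. So infinitely many primes divide the resultant of $P$ and $\Phi_k$, and $\Phi_k\mid P$. Finally, $\sum_{e\le M}\deg\Phi_e(t^2)\sim6M^2/\pi^2$, while $\deg p_g\sim N(g)^2$.
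\end{proof}

\section{The exact denominator for elliptic curves}

\begin{proof}[Proof of Theorem \ref{thm:elliptic}]
Torsion points have density $0$ or $1$, so let $\alpha$ have infinite order. Then $\Gamma$ contains an open group of translations \cite{Ber}. By Theorem \ref{thm:formula} the density is a finite sum of integrals $I(H)=\int_H|\det(1-h)|\,d\mu_H$, with $H$ open in the image $\mathcal G$ of the $\ell$-adic representation. Denominators and group orders are understood up to powers of $\ell$.

\emph{Without complex multiplication.} Here $H$ is open in $\GL_2(\Z_\ell)$ \cite{SerreAb}, so it is the inverse image of its reduction $\overline H$ modulo some $\ell^k$. Thus $I(H)$ is the sum, over the conjugacy classes of elements $\bar h\in\overline H$, of the mean of $|\det(1-h)|$ over the lifts of $\bar h$, divided by the order of the centralizer of $\bar h$. This order divides $(\ell-1)(\ell^2-1)$.

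For $\bar h=1$ the mean is $x^{2k}(1-x)/(1-x^3)$, with denominator $\ell^2+\ell+1$. Otherwise write $\bar h=1+\ell^aY$ with $a<k$ and $Y\not\equiv0\pmod\ell$. If $Y$ is invertible, the mean is a power of $\ell$. If $Y$ has rank one modulo $\ell$, the determinants of its lifts are equidistributed in a coset of $\ell^{k-a}\Z_\ell$, so the denominator of the mean divides $\ell+1$. In this case the centralizer preserves the line $\ker(Y\bmod\ell)$, so its order divides $(\ell-1)^2$. In all cases $(\ell^2-1)(\ell^3-1)$ is a denominator.

Conversely, for every $\ell$ the point $(0,0)$ on $y^2+y=u^3-u$ over $\Q$ has density
\begin{equation}\label{eq:JR}
1-\frac{\ell(\ell^3-\ell-1)}{(\ell^2-1)(\ell^3-1)}
\end{equation}
by \cite[Example 5.4 and Theorem 5.5]{JR}. The fraction is reduced, because $\ell^3-\ell-1$ is congruent to $-1$ modulo $\ell^2-1$ and to $-\ell$ modulo $\ell^3-1$.

\emph{With complex multiplication by a field $L$.} Put $R=\mathcal O_L\otimes\Z_\ell$. The subgroup $H_0=H\cap R^\times$ is open in $R^\times$ and has index at most $2$ in $H$. Let $q$ run over the norms of the primes of $L$ above $\ell$. The mean of $|\det(1-h)|$ on a coset of $1+\ell^kR$ has denominator dividing $\prod(q+1)$, and $(R/\ell^kR)^\times$ has order $\prod(q-1)$. So the denominator of $I(H_0)$ divides $\prod(q^2-1)$, and hence divides $(\ell^2-1)^2$ or $\ell^4-1$.

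On $H\setminus H_0$ the trace vanishes, so $\det(1-h)=1+\det h$. There $\det h$ is equidistributed in a coset of an open subgroup of $\Z_\ell^\times$, so the mean has denominator dividing $\ell^2-1$. Thus $2(\ell^2-1)^2$ or $2(\ell^4-1)$ is a denominator of $I(H)$. Both divide $(\ell^2-1)(\ell^4-1)$ in $\Z[1/\ell]$.

Conversely, for inert $\ell$ Lemma \ref{lem:realize} with $\Lambda=R$ gives the denominator $\ell^2+1$. Next take $L$ with $\ell$ split and $\mathcal O_L^\times=\{\pm1\}$, and a curve $y^2=f(u)$ with complex multiplication by $\mathcal O_L$ over the field $K$ generated by its $j$-invariant. By the theory of complex multiplication, $\pm\mathcal G$ is the full normalizer of a split Cartan subgroup. The point $(t,1)$ on the twist $f(t)y^2=f(u)$ over $K(t)$ has geometric Galois group $\Z_\ell^2\rtimes\{\pm1\}$, and hence arithmetic Galois group $\Z_\ell^2\rtimes(\pm\mathcal G)$. By \cite[\S10.6]{SerreMW} some specialization $t\in K$ has the same group. By Theorem \ref{thm:formula} its density is
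\[
\frac12\Big(1-\frac{\ell}{\ell^2-1}\Big)+\frac12\Big(1-\frac{\ell}{\ell^2-1}\Big)^2=\frac{(\ell^2-\ell-1)(2\ell^2-\ell-2)}{2(\ell^2-1)^2},
\]
as in \cite[Theorem 5.10]{JR}. The numerator is congruent to $1$ modulo $\ell^2-1$, so the denominator is $2(\ell^2-1)^2$. Its least common multiple with $\ell^2+1$ is $(\ell^2-1)(\ell^4-1)$, up to powers of $\ell$.
\end{proof}

\end{document}
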